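\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hspace*{\fill}$\blacksquare$\par\medskip}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\K}{\mathbf{K}}
\newcommand{\KD}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Db}{\overline{D}}

\title{Dirichlet boundary value problems for elliptic operators with measure data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Yang and Zhang proved that the Feynman--Kac formula solves the Dirichlet problem for $\frac12\Delta+\mu\cdot\nabla+\nu$, with signed Kato class measures as coefficients and source, as soon as the gauge is finite at one point. Under a stronger Kato condition they obtained uniqueness and a global $C^{1,\alpha}$-estimate. We give a short proof of their theorem. Uniqueness comes first, from It\^o's formula on a dense set of starting points. Existence, regularity and the boundedness of the gauge then follow from the Fredholm alternative and the Green function of the Laplacian. The proof also shows that uniqueness does not need the stronger Kato condition.

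\vspace{3mm}
\noindent\textbf{Key Words:} Dirichlet problem; Kato class measures; Feynman--Kac formula; gauge; Fredholm alternative.

\vspace{3mm}
\noindent\textbf{AMS Mathematics Subject Classification:} Primary 60H30; Secondary 35J25, 60J55.

\section{Introduction}

Let $D\subset\Rd$, $d\ge3$, be a bounded $C^{1,1}$-domain. Given signed measures $\mu=(\mu_1,\dots,\mu_d)$, $\nu$ and $\rho$, we study the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\tfrac12\Delta u+\nabla u\cdot\mu+u\nu=-\rho &&\text{in } D,\\
&u=\varphi &&\text{on }\partial D.
\end{aligned}
\right.
\end{equation}

Kakutani \cite{Kakutani} expressed harmonic functions as expectations over Brownian paths. Operators with singular lower order terms were treated probabilistically by Gerhard \cite{Gerhard}, Chen and Zhao \cite{ChenZhao}, and Chen and Zhang \cite{ChenZhang}. In those works the drift is a function whose square is locally integrable. For a drift $\mu$ that is only a measure in the Kato class $\K_{d,1}$, the diffusion $X$ was constructed by Bass and Chen \cite{BassChen}, and Kim and Song \cite{KimSong} proved Gaussian bounds for its density.

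Problem (\ref{P}) itself was solved by Yang and Zhang \cite[Theorem 5.1]{YangZhang}. Let $L$ and $V$ be the additive functionals of $X$ associated with $\nu$ and $\rho$, and let $\tau$ be the exit time from $D$. They showed that, if the \emph{gauge} $g(x)=E_x[e^{L_\tau}]$ is finite at one point of $D$, then
\begin{equation}\label{FK}
u(x):=E_x\Big[e^{L_\tau}\varphi(X_\tau)+\int_0^\tau e^{L_s}\,dV_s\Big]
\end{equation}
is a weak solution. For measures in $\K_{d,1-\alpha}$ they also proved uniqueness in $C^{1,\alpha}(D)$ and an estimate in $C^{1,\alpha}(\Db)$.

Their proof starts from (\ref{FK}) and establishes its regularity. This takes gradient and H\"older estimates for the heat kernel of the killed diffusion, and the convergence of the kernels and exit positions of approximating diffusions. Uniqueness is proved on small balls and carried along a covering of $D$. The potential $\nu$ is added last, by means of Khasminskii's inequality, the strong Feller property of the Feynman--Kac semigroup and the gauge theorem.

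We reverse the order of the argument, and all of these steps become unnecessary. By It\^o's formula, a solution of the homogeneous problem vanishes wherever $g$ is finite. The main observation is that we need not know that $g$ is finite everywhere. It is easily seen to be finite on a dense set, and solutions are continuous, so uniqueness follows. Next, the Green operator of the Laplacian turns (\ref{P}) into an equation $v-Tv=f$ with $T$ compact on $C^1(\Db)$. Hence uniqueness implies existence, and the solution is differentiable by construction. Finally, the solution with $\varphi=1$ and $\rho=0$ dominates $g$. So $g$ is finite everywhere, and (\ref{FK}) holds at every point.

About $X$ we quote only its existence and the Gaussian bounds on the whole space, both of which already enter the formulation of the theorem in \cite{YangZhang}. No result of \cite{YangZhang} is used. The conclusion is slightly stronger than theirs. For measures in $\K_{d,1}$, the solution belongs to $C^1(\Db)$ and is unique among all weak solutions. Also, the constant in the $C^{1,\alpha}$-estimate depends on $\mu$ through a single number.

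The individual tools are known. Perturbing a Green function by a Kato class drift goes back at least to Cranston and Zhao \cite{CranstonZhao}; see also Ifra and Riahi \cite{IfraRiahi}. A contraction argument of this kind is used on small balls in \cite{YangZhang}. Deducing existence from uniqueness by compactness is standard for elliptic equations \cite{GT}. The second moment computation in Lemma \ref{CAF} is the usual one (compare \cite[Lemma 3.10]{BassChen}), and the case $f=1$ of that lemma appears in \cite[Proposition 3.2]{YangZhang}. Obtaining uniform integrability from a lower bound on $g$ belongs to classical gauge theory \cite{ChungZhao}, and is also the last step in \cite{YangZhang}. The boundedness of the gauge of $X$, which we recover on the way, is known (see \cite[Section 3]{KimSong2}). Sturm \cite{Sturm} derived abstract gauge theorems from compactness and irreducibility.

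Section 2 fixes the setting and states the quoted results. Section 3 deals with Green potentials, additive functionals and It\^o's formula. The homogeneous problem is treated in Section 4, and the main theorem is stated and proved in Section 5.

\section{Framework}

The setting is that of \cite{YangZhang}. Throughout, $d\ge3$, $0<\alpha<1$, and $D$ is a bounded connected $C^{1,1}$-domain of diameter $R_0$. We write $\delta(x)$ for the distance from $x$ to $\partial D$, $B_r(x)$ for an open ball and $\|\cdot\|_\infty$ for the supremum norm. The norm of $\varphi$ in $C^{1,\alpha}(\partial D)$ is the infimum of the $C^{1,\alpha}(\Db)$-norms of its extensions. The letter $C$ denotes constants that depend only on $d$, $D$ and $\alpha$, and, in estimates concerning $X$, on the constants in (\ref{Gauss}) below.

\begin{dfn}
For $0<\beta\le2$, the Kato class $\K_{d,\beta}$ consists of the signed Radon measures $\pi$ on $\Rd$ such that
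\[
M^\beta_\pi(r):=\sup_{x\in\Rd}\int_{B_r(x)}|x-y|^{\beta-d}\,|\pi|(dy)\longrightarrow0\qquad\text{as } r\to0 .
\]
We set $\KD:=\{\pi\in\K_{d,1}:|\pi|(D^c)=0\}$.
\end{dfn}

Measures in $\KD$ are finite and have no atoms, and $M^2_\pi(r)\le rM^1_\pi(r)$. If $\pi\in\KD\cap\K_{d,\beta}$, then
\begin{equation}\label{global}
\sup_{x\in\Db}\int_D|x-y|^{\beta-d}\,|\pi|(dy)\le M^\beta_\pi(R_0)<\infty .
\end{equation}
Our standing assumption is that $\mu_1,\dots,\mu_d,\nu,\rho\in\KD$.

\begin{dfn}
A weak solution of (\ref{P}) is a function $v\in C^1(D)\cap C(\Db)$ that equals $\varphi$ on $\partial D$ and satisfies, for all $\phi\in C_0^\infty(D)$,
\begin{equation}\label{weak}
\frac12\int_D\nabla v\cdot\nabla\phi\,dx=\int_D\phi\,\nabla v\cdot d\mu+\int_D\phi v\,d\nu+\int_D\phi\,d\rho .
\end{equation}
\end{dfn}

Let $\psi_n(x)=2^{nd}\psi(2^nx)$, where $\psi\in C_0^\infty(B_1(0))$ is nonnegative and radial with integral one. Brownian motion with drift $\mu$, constructed in \cite{BassChen}, is the continuous strong Markov process $(X_t,\F_t,P_x)$ on $\Rd$ such that
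\begin{equation}\label{X}
X_t=X_0+W_t+A_t,\qquad A^i_t=\lim_{n\to\infty}\int_0^t(\psi_n*\mu_i)(X_s)\,ds .
\end{equation}
Here $W$ is an $\F_t$-Brownian motion. The limit is uniform on bounded time intervals in probability, which we abbreviate to \emph{u.c.p.} By \cite[Theorem 3.14]{KimSong}, $X$ has a continuous transition density, and there are positive constants $M_1,\dots,M_6$ such that for all $t>0$ and $x,y\in\Rd$,
\begin{equation}\label{Gauss}
M_1e^{-M_2t}t^{-\frac d2}e^{-\frac{M_3|x-y|^2}{2t}}\le p(t,x,y)\le M_4e^{M_5t}t^{-\frac d2}e^{-\frac{M_6|x-y|^2}{2t}} .
\end{equation}
Fix $\lambda>M_5$, and put $U(x,y):=\int_0^\infty e^{-\lambda t}p(t,x,y)\,dt$ and $U\pi(x):=\int U(x,y)\,\pi(dy)$.

\begin{dfn}
A positive continuous additive functional (CAF) $B^\pi$ of $X$ is associated with a measure $\pi\ge0$ if $E_x[\int_0^\infty e^{-\lambda t}dB^\pi_t]=U\pi(x)$ for every $x\in\Rd$. For signed $\pi$, the associated CAF is $B^\pi:=B^{\pi^+}-B^{\pi^-}$.
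\end{dfn}

Lemma \ref{CAF} shows that $B^\pi$ exists and is unique for $\pi\in\KD$. We set
\[
L:=B^\nu,\qquad V:=B^\rho,\qquad \tau:=\inf\{t\ge0:X_t\notin D\}.
\]

\begin{remark}
One may equally take the infimum over $t>0$. Indeed, for $x\in\partial D$, an exterior ball and (\ref{Gauss}) give $\liminf_{t\to0}P_x(X_t\notin D)>0$. By Blumenthal's zero-one law, that infimum is then also $0$, $P_x$-a.s.
\end{remark}

We use two textbook facts about H\"older spaces. The first is Kellogg's theorem \cite[Theorems 8.33 and 8.34]{GT}: the harmonic extension $H\varphi$ of $\varphi\in C^{1,\alpha}(\partial D)$ belongs to $C^{1,\alpha}(\Db)$, and
\begin{equation}\label{Kellogg}
\|H\varphi\|_{C^{1,\alpha}(\Db)}\le C\|\varphi\|_{C^{1,\alpha}(\partial D)} .
\end{equation}
The second is interpolation \cite[Lemma 6.35]{GT}: for each $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon,d,D,\alpha$, such that
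\begin{equation}\label{interp}
\|\nabla v\|_\infty\le\varepsilon\|v\|_{C^{1,\alpha}(\Db)}+C_\varepsilon\|v\|_\infty,\qquad v\in C^{1,\alpha}(\Db).
\end{equation}

\section{Preliminary results}

Let $\Gamma(x)=c_d|x|^{2-d}$ be the fundamental solution of $-\frac12\Delta$. The Green function of $D$ is
\[
G(\cdot,y):=\Gamma(\cdot-y)-H[\Gamma(\cdot-y)],\qquad y\in D .
\]
We have $0\le G(x,y)\le\Gamma(x-y)$, and $G(\cdot,y)\in C^1(\Db\setminus\{y\})$ by Kellogg's theorem. Write $G\pi(x):=\int_DG(x,y)\,\pi(dy)$. The following bound is classical \cite{Widman}; we include the barrier proof for completeness.

\begin{lem}\label{grad}
For $y\in D$ and $x\in\Db\setminus\{y\}$, we have $|\nabla_xG(x,y)|\le C|x-y|^{1-d}$.
\end{lem}

\begin{proof}
By continuity we may take $x\in D$. Fix $0<\theta\le\frac18$ so small that $D$ has an exterior ball of radius $\theta R_0$ at every boundary point. Put $s=\theta|x-y|$ and $r=\delta(x)\wedge s$. Since $G(\cdot,y)$ is nonnegative and harmonic in $B_r(x)$, we have $|\nabla_xG(x,y)|\le\frac dr\,G(x,y)$. So it suffices to show that $G(x,y)\le Crs^{1-d}$.

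If $r=s$, this follows from $G\le\Gamma$. Otherwise, let $B_s(z)$ be an exterior ball at a boundary point nearest to $x$, so that $|x-z|\le s+r<2s$. The ball $B_{2s}(z)$ is at distance at least $|x-y|/2$ from $y$. Hence the maximum principle gives $G(\cdot,y)\le C(s^{2-d}-|\cdot-z|^{2-d})$ in $D\cap B_{2s}(z)$. At $x$ the right side is at most $Crs^{1-d}$.
\end{proof}

\begin{lem}\label{pot}
Let $\pi\in\KD$.

(i) The map $f\mapsto G(f\pi)$ is a compact operator from $C(\Db)$ to $C^1(\Db)$. Moreover, $G(f\pi)=0$ on $\partial D$, and $-\frac12\Delta G(f\pi)=f\pi$ as distributions in $D$.

(ii) If also $\pi\in\K_{d,1-\alpha}$, then $\|G\pi\|_{C^{1,\alpha}(\Db)}\le CM^{1-\alpha}_\pi(R_0)$.
\end{lem}

\begin{proof}
(i) Let $k(x,y)$ be $G(x,y)$ or $\partial_{x_i}G(x,y)$. It is continuous in $x\in\Db\setminus\{y\}$, and $|k(x,y)|\le C|x-y|^{1-d}$. For $x,x'\in\Db$ with $|x-x'|<r$,
\[
\int_D|k(x,\cdot)-k(x',\cdot)|\,d|\pi|\le CM^1_\pi(3r)+\int_{D\setminus B_{2r}(x)}|k(x,\cdot)-k(x',\cdot)|\,d|\pi| .
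\]
The last integral tends to $0$ as $x'\to x$, by bounded convergence. Since $r$ is arbitrary, $x\mapsto k(x,\cdot)$ is continuous from the compact set $\Db$ to $L^1(|\pi|)$. Hence the functions $\int k(\cdot,y)f(y)\,\pi(dy)$ with $\|f\|_\infty\le1$ are uniformly bounded and equicontinuous on $\Db$.

By Fubini's theorem, these functions are $G(f\pi)$ and its distributional derivatives, and $-\frac12\Delta G(f\pi)=f\pi$. Thus $G(f\pi)\in C^1(\Db)$, and compactness follows from the Arzel\`a--Ascoli theorem. The boundary values vanish because those of $G(\cdot,y)$ do.

(ii) The same argument, with $\Gamma(x-y)$ in place of $G(x,y)$, shows that $N:=\Gamma*\pi$ belongs to $C^1(\Db)$, with $\nabla N=(\nabla\Gamma)*\pi$. For $0<|a|\le|b|$ we have
\[
|\nabla\Gamma(a)-\nabla\Gamma(b)|\le C|a-b|^\alpha|a|^{1-\alpha-d}.
\]
This follows from the mean value theorem if $|a-b|\le|a|/2$, and by bounding each term by $C|a|^{1-d}$ otherwise. Therefore, for $x,x'\in\Db$,
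\[
|\nabla N(x)-\nabla N(x')|\le C|x-x'|^\alpha\int_D\big(|x-y|^{1-\alpha-d}+|x'-y|^{1-\alpha-d}\big)\,|\pi|(dy).
\]
Also $\Gamma(a)+|\nabla\Gamma(a)|\le C|a|^{1-\alpha-d}$ for $|a|\le R_0$. So (\ref{global}) gives $\|N\|_{C^{1,\alpha}(\Db)}\le CM_\pi^{1-\alpha}(R_0)$. The function $N-G\pi$ is harmonic in $D$ and equals $N$ on $\partial D$. Thus $G\pi=N-HN$, and we conclude by (\ref{Kellogg}).
\end{proof}

The next lemma contains all that we need about additive functionals.

\begin{lem}\label{CAF}
Each $\pi\in\KD$ has a unique associated CAF $B^\pi$, and $U|\pi|$ is bounded. For every $f\in C(\Rd)$ and $x\in\Rd$,
\begin{equation}\label{approx}
\int_0^t\big(\psi_n*(f\pi)\big)(X_s)\,ds\longrightarrow\int_0^tf(X_s)\,dB^\pi_s\qquad\text{u.c.p. under }P_x .
\end{equation}
\end{lem}

\begin{proof}
We may assume $\pi\ge0$. If $B$ and $B'$ are both associated with $\pi$, the Markov property makes $\int_0^te^{-\lambda s}d(B-B')_s$ a continuous martingale of finite variation. It therefore vanishes, which proves uniqueness.

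Put $\pi_n:=\psi_n*\pi$. By (\ref{Gauss}), $U$ is continuous off the diagonal and $U(x,y)\le C|x-y|^{2-d}$. Given $r>0$, use a continuous cutoff in $|x-y|$ to write $U=U'+U''$ with $U',U''\ge0$, where $U'$ vanishes for $|x-y|\ge r$ and $U''$ vanishes for $|x-y|\le r/2$. Since $\pi_n$ is an average of translates of $\pi$, both $U'\pi$ and $U'\pi_n$ are at most $CM^2_\pi(r)$. The kernel $U''$ is bounded, continuous and tends to $0$ as $|x-y|\to\infty$. It is thus uniformly continuous on $\Rd\times K$ for every compact $K$, and so $U''\pi_n\to U''\pi$ uniformly. It follows that $U\pi$ is bounded and, letting $r\to0$, that $U\pi_n\to U\pi$ uniformly on $\Rd$.

Let $B^n_t:=\int_0^t\pi_n(X_s)\,ds$ and $Z^n_t:=\int_0^te^{-\lambda s}dB^n_s$. Write $Z=Z^n-Z^m$ and $w=U\pi_n-U\pi_m$. The Markov property gives $E_x[Z_\infty-Z_t\,|\,\F_t]=e^{-\lambda t}w(X_t)$. Hence, by Fubini's theorem,
\begin{align*}
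E_x[Z_\infty^2]&=2E_x\Big[\int_0^\infty(Z_\infty-Z_t)\,dZ_t\Big]=2E_x\Big[\int_0^\infty e^{-\lambda t}w(X_t)\,dZ_t\Big]\\
&\le2\|w\|_\infty\|U\pi_n+U\pi_m\|_\infty .
\end{align*}
Since $|Z_t|\le|E_x[Z_\infty|\F_t]|+\|w\|_\infty$, Doob's inequality yields
\[
\lim_{n,m\to\infty}\ \sup_{x\in\Rd}E_x\Big[\sup_{t\ge0}|Z^n_t-Z^m_t|^2\Big]=0 .
\]
So every subsequence has a further subsequence along which $Z^n$ converges uniformly in $t$, $P_x$-a.s.\ and in $L^2(P_x)$, for every $x$. Along it, $B^n_t=e^{\lambda t}Z^n_t-\lambda\int_0^te^{\lambda s}Z^n_s\,ds$ converges locally uniformly. The limit $B$ is a positive CAF, and $E_x[\int_0^\infty e^{-\lambda t}dB_t]=\lim U\pi_n(x)=U\pi(x)$. Thus $B=B^\pi$, whichever subsequence was taken.

Along the same subsequence, $\int_0^tf(X_s)\,dB^n_s\to\int_0^tf(X_s)\,dB_s$ locally uniformly a.s., as one sees by approximating the continuous path $f(X_\cdot)$ by step functions. Finally,
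\[
|\psi_n*(f\pi)-f\pi_n|\le\varepsilon_n\pi_n,\qquad\varepsilon_n:=\sup\{|f(y)-f(z)|:y\in D,\ |y-z|\le2^{-n}\}\to0 .
\]
So the left side of (\ref{approx}) differs from $\int_0^tf(X_s)\,dB^n_s$ by at most $\varepsilon_nB^n_t$. As the first subsequence was arbitrary, (\ref{approx}) follows.
\end{proof}

Taking $f=1$ and comparing with (\ref{X}), we get $A^i=B^{\mu_i}$. In particular, $A$ is continuous and of finite variation. We can now apply It\^o's formula to weak solutions. Define
\[
\tau_k:=k\wedge\inf\{t\ge0:\ \delta(X_t)\le1/k\ \text{ or }\ |L_t|\ge k\}.
\]
For $x\in D$, continuity of the paths gives $\tau_k<\tau$ and $\tau_k\uparrow\tau$, $P_x$-a.s.

\begin{lem}\label{Ito}
If $v$ is a weak solution of (\ref{P}), then for all $x\in D$ and $k\ge1$,
\begin{equation}\label{stopped}
v(x)=E_x\Big[e^{L_{\tau_k}}v(X_{\tau_k})+\int_0^{\tau_k}e^{L_s}\,dV_s\Big].
\end{equation}
\end{lem}

\begin{proof}
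We may assume $\delta(x)>1/k$, since otherwise $\tau_k=0$. Up to time $\tau_k$, the process then stays in the compact set $K=\{z\in D:\delta(z)\ge1/k\}$. Choose $w\in C^1_0(D)$ equal to $v$ near $K$, and let $w_n=\psi_n*w$. For large $n$, taking $\phi=\psi_n(z-\cdot)$ with $z\in K$ in (\ref{weak}) gives
\[
\tfrac12\Delta w_n=-\psi_n*(\nabla w\cdot\mu+w\nu+\rho)\quad\text{on }K .
\]
By It\^o's formula, for $t\le\tau_k$,
\[
w_n(X_t)=w_n(x)+\int_0^t\nabla w_n(X_s)\cdot(dW_s+dA_s)-\int_0^t\big(\psi_n*(\nabla w\cdot\mu+w\nu+\rho)\big)(X_s)\,ds .
\]
Now $w_n\to w$ and $\nabla w_n\to\nabla w$ uniformly. By (\ref{approx}), the last integral tends u.c.p.\ to $\int_0^t\nabla w(X_s)\cdot dA_s+\int_0^tw(X_s)\,dL_s+V_t$. The two integrals against $A$ cancel in the limit, so that on $[0,\tau_k]$,
\[
dv(X_t)=\nabla v(X_t)\cdot dW_t-v(X_t)\,dL_t-dV_t .
\]
The product rule gives $d\big(e^{L_t}v(X_t)\big)+e^{L_t}dV_t=e^{L_t}\nabla v(X_t)\cdot dW_t$. The integrand on the right is bounded on $[0,\tau_k]$, and $\tau_k\le k$. Taking expectations proves (\ref{stopped}).
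\end{proof}

\section{Case for $\rho=0$ and $\varphi=0$}

In this section we show that the homogeneous problem has only the zero solution. To let $k\to\infty$ in (\ref{stopped}), we need two elementary properties of the gauge. Set
\[
g(x):=E_x[e^{L_\tau}],\qquad F:=\{x\in D:g(x)<\infty\}.
\]

\begin{lem}\label{gauge}
(i) For $x\in D$ we have $\tau<\infty$, $P_x$-a.s., so $g$ is well defined. Moreover, $\kappa:=\inf_Dg>0$.

(ii) If $F$ is not empty, then it is dense in $D$.
\end{lem}

\begin{proof}
(i) By (\ref{Gauss}) there is $q>0$ such that $P_x(\tau\le1)\ge P_x(|X_1-x|>R_0)\ge q$ for all $x\in D$. The Markov property gives $P_x(\tau>n)\le(1-q)^n$. Since $E_x[B^{\nu^-}_1]\le e^\lambda\|U\nu^-\|_\infty$, there is $a>0$ with $P_x(B_1^{\nu^-}>a)\le q/2$ for all $x$. Hence $g(x)\ge e^{-a}P_x(\tau\le1,\ B_1^{\nu^-}\le a)\ge e^{-a}q/2$.

(ii) By the strong Markov property, for any stopping time $\sigma\le\tau$,
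\begin{equation}\label{Markov}
E_x[e^{L_\tau}\,|\,\F_\sigma]=e^{L_\sigma}g(X_\sigma).
\end{equation}
Suppose that $F$ and the open set $O:=D\setminus\overline F$ are both nonempty. Let $x\in F$ and $0<t\le1$. By (\ref{Markov}), $g(X_{t\wedge\tau})<\infty$, $P_x$-a.s., so $P_x(X_t\in O,\ t\le\tau)=0$. The upper bound in (\ref{Gauss}) gives $p(s,z,y)\le C|z-y|^{-d}$ for $s\le1$. Thus, for every Borel set $S\subset O$,
\[
\int_Sp(t,x,y)\,dy=E_x\Big[\int_Sp(t-\tau,X_\tau,y)\,dy;\ \tau<t\Big]\le C\int_S\delta(y)^{-d}\,dy .
\]
As $p$ is continuous, $p(t,x,y)\le C\delta(y)^{-d}$ for all $x\in F$ and $y\in O$. Since $D$ is connected, it contains a point $z\in\overline F\cap\overline O$. Letting $x,y\to z$, we get $p(t,z,z)\le C\delta(z)^{-d}$ for all $t\le1$. For small $t$ this contradicts the lower bound in (\ref{Gauss}).
\end{proof}

The next statement allows nonzero data, because it will be used again in Section 5.

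\begin{prp}\label{rep}
Let $\rho\ge0$, and let $v$ be a weak solution of (\ref{P}). Then for every $x\in F$,
\[
v(x)=E_x\big[e^{L_\tau}\varphi(X_\tau)\big]+E_x\Big[\int_0^\tau e^{L_s}\,dV_s\Big],
\]
and both random variables are integrable.
\end{prp}

\begin{proof}
By (\ref{Markov}), $e^{L_{\tau_k}}\le\kappa^{-1}E_x[e^{L_\tau}|\F_{\tau_k}]$. As $x\in F$, the variables $e^{L_{\tau_k}}$ are therefore uniformly integrable. Since $v\in C(\Db)$, it follows that $e^{L_{\tau_k}}v(X_{\tau_k})\to e^{L_\tau}\varphi(X_\tau)$ in $L^1(P_x)$. The other term in (\ref{stopped}) converges by monotone convergence, and its limit has finite expectation because $v(x)$ is finite.
\end{proof}

\begin{thm}\label{unique}
Assume that $F$ is not empty. If $\rho=0$ and $\varphi=0$, then the only weak solution of (\ref{P}) is $0$.
\end{thm}

\begin{proof}
A weak solution is continuous, and it vanishes on $F$ by Proposition \ref{rep}. By Lemma \ref{gauge}, $F$ is dense.
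\end{proof}

\section{Case for general $\rho$ and $\varphi$}

We now come to the main theorem, which contains Theorem 5.1 of \cite{YangZhang}.

\begin{thm}\label{main}
Let $\mu_1,\dots,\mu_d,\nu,\rho\in\KD$ and $\varphi\in C^{1,\alpha}(\partial D)$. Suppose that $E_{x_0}[e^{L_\tau}]<\infty$ for some $x_0\in D$.

(i) The expectation (\ref{FK}) converges absolutely for every $x\in\Db$. The function $u$ that it defines belongs to $C^1(\Db)$ and is the unique weak solution of (\ref{P}).

(ii) If in addition $\mu_1,\dots,\mu_d,\nu,\rho\in\K_{d,1-\alpha}$, then $u\in C^{1,\alpha}(\Db)$ and
\begin{equation}\label{est}
\|u\|_{C^{1,\alpha}(\Db)}\le c\big(\|\varphi\|_{C^{1,\alpha}(\partial D)}+M^{1-\alpha}_\rho(R_0)+\|u\|_{C(\Db)}\big).
\end{equation}
The constant $c$ depends only on $d$, $D$, $\alpha$ and the two numbers $m_\mu:=\max_iM^{1-\alpha}_{\mu_i}(R_0)$ and $m_\nu:=M^{1-\alpha}_\nu(R_0)$.
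\end{thm}

\begin{proof}
(i) Uniqueness follows by applying Theorem \ref{unique} to the difference of two solutions.

For existence, put $Tv:=G(\nabla v\cdot\mu+v\nu)$. By Lemma \ref{pot}(i), $T$ is a compact operator on $C^1(\Db)$, and any $v\in C^1(\Db)$ satisfying
\begin{equation}\label{Fred}
v-Tv=H\varphi+G\rho
\end{equation}
is a weak solution of (\ref{P}). In particular, $I-T$ is injective by Theorem \ref{unique}. By the Fredholm alternative it is surjective. The right side of (\ref{Fred}) lies in $C^1(\Db)$. So (\ref{P}) has a weak solution $v_{\varphi,\rho}\in C^1(\Db)$, satisfying (\ref{Fred}), for every $\varphi\in C^{1,\alpha}(\partial D)$ and every $\rho\in\KD$.

Next we show that $F=D$. Let $h:=v_{1,0}$. By Proposition \ref{rep}, $h=g>0$ on the dense set $F$, so $h\ge0$ on $\Db$. For any $x\in D$, Fatou's lemma and (\ref{stopped}) now give
\[
g(x)=E_x\Big[\lim_{k\to\infty}e^{L_{\tau_k}}h(X_{\tau_k})\Big]\le h(x)<\infty .
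\]

Thus Proposition \ref{rep} applies to $v_{\varphi,\rho^+}$ and $v_{0,\rho^-}$ at every point of $D$. Their difference is $v_{\varphi,\rho}$. Hence (\ref{FK}) converges absolutely and $u=v_{\varphi,\rho}$ in $D$. On $\partial D$ both functions equal $\varphi$.

(ii) By (\ref{Fred}), $u=H\varphi+G\pi$ with $\pi:=\nabla u\cdot\mu+u\nu+\rho$. Since $u$ and $\nabla u$ are bounded, $\pi\in\KD\cap\K_{d,1-\alpha}$. By (\ref{Kellogg}) and Lemma \ref{pot}(ii), $u\in C^{1,\alpha}(\Db)$ and
\[
\|u\|_{C^{1,\alpha}(\Db)}\le C\big(\|\varphi\|_{C^{1,\alpha}(\partial D)}+m_\mu\|\nabla u\|_\infty+m_\nu\|u\|_\infty+M^{1-\alpha}_\rho(R_0)\big).
\]
Apply (\ref{interp}) with $\varepsilon=(1+2Cm_\mu)^{-1}$. The resulting term $Cm_\mu\varepsilon\|u\|_{C^{1,\alpha}(\Db)}$ is at most half of the left side. Absorbing it gives (\ref{est}).
\end{proof}

\end{document}
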